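# Exact bounds on intrinsic finite-size effects in the two-dimensional $XY$ model with irrational frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact finite-size laws are derived for the isotropic two-dimensional $XY$ model with irrational frustration. On a periodic lattice with coprime sides and flux $p/q$ per plaquette, phase stiffness survives only below a temperature of order $J\ln q/q$. This temperature vanishes with increasing size for every irrational frustration. For arbitrary sides, stiffness and phase correlation are complementary: at the golden mean, both can reach Kosterlitz-Thouless values only below a temperature of order $JL^{-3/4}\ln L$. For the Villain interaction the sharp constant and an exact scaling function are obtained. Independently of boundary conditions, vortices are unconfined at all temperatures for almost every frustration, and the reported $L^{-0.28}$ drift of a divergent specific-heat peak cannot be asymptotic.

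---

A square array of Josephson junctions in a perpendicular field is described by the uniformly frustrated $XY$ model, where the frustration $f$ is the number of flux quanta per plaquette. Whether the array superconducts at irrational $f$ has been debated for four decades. Teitel and Jayaprakash [1] conjectured that the transition temperature at $f=p/q$ falls off as $1/q$, and Choi and Stroud [2] argued that it vanishes at irrational $f$. Halsey [3], by contrast, reported a finite-temperature glass transition at the golden mean. Later simulations supported the $1/q$ law for special families of fractions [4] and found first-order vortex ordering for golden-mean approximants [5,6]. Current-voltage characteristics and correlation lengths favor a transition at zero temperature [7,8], although the larger arrays in Ref. [8] could be equilibrated only above $T\approx0.145J$. To our knowledge, the published evidence on phase coherence in this model is numerical or heuristic.

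Park *et al.* [9] attributed the conflict to intrinsic finite-size effects. Following Ref. [10], they argued that an array of size $L$ behaves like a rational approximant whose denominator grows with $L$, and so has a size-dependent transition temperature $T_c(L)$. For the golden mean $\Omega=(\sqrt5-1)/2$ they assumed $T_c(L)\propto L^{-a}$ and fitted $a=0.28\pm0.05$ to specific-heat data with $L\le34$. They expected the decrease to zero to hold for all irrationals.

In this Letter we prove the existence of intrinsic finite-size effects in the equilibrium phase coherence of periodic arrays. On lattices with coprime sides, we establish the Teitel-Jayaprakash bound up to a logarithm, and with it a zero-temperature limit for every irrational $f$. For the golden mean this gives $a\ge1$, up to the logarithm. A second inequality gives $a\ge3/4$ for all sizes and shapes when phase correlations are included in the criterion. We then turn to two statements that do not depend on boundary conditions, concerning the vortex free energy and the specific heat. We do not prove that each pure state of the infinite array is incoherent; this limitation is discussed below.

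The Hamiltonian on an $L_1\times L_2$ periodic lattice with $V=L_1L_2$ sites is

$$
H=-J\sum_{x,y}\Big[\cos(\phi_{x+1,y}-\phi_{x,y}-\theta_1)+\cos(\phi_{x,y+1}-\phi_{x,y}-2\pi f_Vx-\theta_2)\Big],\tag{1}
$$

with $\phi_{x,y+L_2}=\phi_{x,y}$ and $\phi_{x+L_1,y}=\phi_{x,y}+2\pi f_VL_1y$ modulo $2\pi$. Uniform flux on a torus requires $f_V=N/V$ with integer $N$, and we write $f_V=p/q$ in lowest terms. An irrational $f$ is represented as closely as possible by taking $N$ to be the integer nearest to $fV$, so that

$$
|f-p/q|\le 1/(2V).\tag{2}
$$

Any set of bond angles with this flux is gauge equivalent to Eq. (1) for some twist $(\theta_1,\theta_2)$. All our bounds hold for every twist.

We use two measures of phase coherence. The first is the helicity modulus

$$
\Upsilon_\mu=-\frac TV\,\frac{\partial^2\ln Z}{\partial\theta_\mu^2},\qquad\mu=1,2 .
$$

It is at most $J$, being $J$ times a mean cosine minus a variance. The second is the condensate fraction $n_0$, defined as $1/V$ times the largest eigenvalue of the matrix $G_{ij}=\langle e^{i(\phi_i-\phi_j)}\rangle$. It is gauge invariant and bounds the glass overlap $V^{-2}\sum_{ij}|G_{ij}|^2$ from above.

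Both quantities are controlled by a single integer, the effective denominator

$$
q_*=Q_1Q_2,\qquad Q_\mu=\frac{L_\mu}{\gcd(N,L_\mu)}.\tag{3}
$$

With $K=\max(J,T)$, we show that

$$
\min_\mu|\Upsilon_\mu|\le4q_*T\,e^{-0.45\,q_*T/K}\qquad\text{whenever }q_*T\ge5K,\tag{4}
$$

and that at every temperature

$$
n_0\le q_*/q.\tag{5}
$$

Thus a large $q_*$ destroys the stiffness, while a small $q_*$ destroys the correlations if $q$ is large.

Equation (4) starts from the observation of Ref. [1] that a lattice translation changes the twist. The following substitutions preserve the boundary conditions and the integration measure:

- $\phi_{x,y}\to\phi_{x-1,y}$ shifts $\theta_2$ by $2\pi f_V$.
- $\phi_{x,y}\to\phi_{x,y-1}+2\pi f_Vx$ shifts $\theta_1$ by $-2\pi f_V$.
- Adding $2\pi x/L_1$ or $2\pi y/L_2$ to the phases shifts the corresponding $\theta_\mu$ by $-2\pi/L_\mu$.

Hence $Z$ is periodic in $\theta_1$ with periods $2\pi N/V$ and $2\pi L_2/V$, and therefore with period $2\pi\gcd(N,L_2)/V$. The same applies to $\theta_2$. The periods can be written as $2\pi/\ell_\mu$, where

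$$
\ell_1=L_1Q_2,\qquad\ell_2=L_2Q_1,\qquad\ell_\mu\le V,\qquad\ell_1\ell_2=Vq_*.\tag{6}
$$

A short period alone does not make a second derivative small. To obtain that, we continue the twist to complex values, in the manner of McBryan and Spencer [11]. Fix a direction, drop its index, hold the other twist fixed, and expand $Z(\theta)=\sum_kZ_ke^{ik\ell\theta}$. For real $\gamma$ and $s$,

$$
\mathrm{Re}\cos(\gamma+is)=\cos\gamma\,\cosh s\le\cos\gamma+\cosh s-1 .
$$

There are $V$ bonds in the chosen direction, so $|Z(\theta+is)|\le Z(\theta)\exp[(JV/T)(\cosh s-1)]$. Since $Z$ is entire and periodic, we may shift the contour in the integral for $Z_k$ by $-is\,\mathrm{sgn}\,k$. This gives

$$
|Z_k|\le Z_0\exp\!\big[-|k|\ell s+(JV/T)(\cosh s-1)\big].\tag{7}
$$

Choose $s=T\ell/(KV)$, which is at most 1 by Eq. (6), and put $z=T\ell^2/(KV)$. As $\cosh s-1\le0.55s^2$ for $s\le1$, Eq. (7) yields $|Z_k|\le Z_0e^{-(|k|-0.55)z}$. For $z\ge5$ it follows that

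$$
\sigma\equiv\sum_{k\ne0}k^2\frac{|Z_k|}{Z_0}\le2.06\,e^{-0.45z}<0.22 .
$$

We then have $Z\ge Z_0(1-\sigma)$, $|Z'|\le Z_0\ell\sigma$ and $|Z''|\le Z_0\ell^2\sigma$. Consequently

$$
|\Upsilon|\le\frac{T\ell^2}{V}\,\frac{\sigma}{(1-\sigma)^2}\le4Kz\,e^{-0.45z}.\tag{8}
$$

By Eq. (6), $z_1z_2=(q_*T/K)^2$, so at least one direction has $z\ge q_*T/K$. The right-hand side of Eq. (8) decreases for $z\ge5$, which proves Eq. (4).

Equation (5) comes from the translations that leave the twist unchanged. The argument is the familiar degeneracy due to magnetic translations [12], related to Sewell's argument against off-diagonal order in a uniform field [13]. For $\psi=e^{i\phi}$, define

$$
(U_1\psi)_{x,y}=e^{2\pi if_VQ_1y}\,\psi_{x-Q_1,y},\qquad(U_2\psi)_{x,y}=\psi_{x,y-Q_2}.
$$

These maps respect the boundary conditions because $f_VQ_1L_2$ and $f_VQ_2L_1$ are integers. They are unitary and preserve both $H$ and the measure, so they commute with $G$. They also satisfy $U_1U_2=e^{2\pi ipq_*/q}U_2U_1$.

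Taking determinants on an eigenspace of $G$ of dimension $d$ shows that $q$ divides $dq_*$. Every eigenvalue is therefore at least $(q/q_*)$-fold degenerate. Since $G$ is nonnegative with trace $V$, Eq. (5) follows.

We now convert these inequalities into size-dependent transition temperatures. Let $T_\Upsilon$ be the supremum of the temperatures at which, for some twist, both moduli are positive and satisfy the Nelson-Kosterlitz condition [14]

$$
(\Upsilon_1\Upsilon_2)^{1/2}\ge2T/\pi .
$$

We set $T_\Upsilon=0$ if there is no such temperature.

Suppose that this condition holds and that $z_*\equiv q_*T/K\ge5$. Bounding one modulus by Eq. (4) and the other by $J$, we find $e^{0.45z_*}\le\pi^2q_*^2/z_*\le2q_*^2$. Thus the condition always implies $z_*\le\max[5,\ln(2q_*^2)/0.45]$. For $q_*\ge13$ this maximum is its second entry and is smaller than $q_*$, which forces $K=J$. We obtain

$$
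T_\Upsilon\le2.3\,J\,\frac{\ln(2q_*^2)}{q_*}\qquad(q_*\ge13).\tag{9}
$$

Consider first coprime sides, such as $L\times(L+1)$. This choice plays the same role as in higher-dimensional Lieb-Schultz-Mattis arguments [15]. Here $\gcd(N,L_1)\gcd(N,L_2)=\gcd(N,V)$, so $q_*=q$. Equation (9) is then the Teitel-Jayaprakash bound, up to a logarithm and uniformly in the system size.

For irrational $f$, any sequence with $N/V\to f$ has $q\to\infty$. Hence **for every irrational $f$, $T_\Upsilon$ tends to zero on these lattices, and at each fixed $T>0$ one of the two moduli vanishes exponentially in $q$.**

The rate is set by the arithmetic of $f$. For the golden mean, the nonzero integer $p^2+pq-q^2$ factors as $(p-q\Omega)(p-q\Omega+\sqrt5\,q)$. If $|p-q\Omega|$ were below $1/(3q)$, this product would have modulus below 1. Therefore $|\Omega-p/q|\ge1/(3q^2)$, and Eq. (2) gives $q\ge(2V/3)^{1/2}$. Since the bound in Eq. (9) decreases with $q_*$,

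$$
T_\Upsilon\le3J\,\frac{\ln(2V)}{\sqrt V}\qquad(f=\Omega,\ \text{coprime sides},\ V\ge256).\tag{10}
$$

On $L\times L$ lattices, $Q_1=Q_2=Q$, and Eq. (8) applies to both moduli with $z=Q^2T/K$. Here $N/L=P/Q$ for an integer $P$, and Eq. (2) becomes

$$
|QfL-P|\le Q/(2L).
$$

For irrational $f$ and fixed $Q$, the multiples of $Qf$ are equidistributed modulo 1, so the sizes satisfying this inequality have density zero. Thus $Q\to\infty$ along a set of sizes of density one, and along it both moduli vanish at every $T>0$.

This distinguishes irrational from rational frustration, for which $Q=1$ at every multiple of the denominator. For the golden mean, Legendre's criterion for continued fractions [16] shows that $Q=1$ only at Fibonacci sizes. These are the sizes used in Refs. [8,9].

The exceptional sizes are covered by Eq. (5). A Kosterlitz-Thouless phase has, besides its stiffness, correlations decaying with an exponent $\eta\le1/4$ [14], which corresponds to $n_0\gtrsim V^{-1/8}$. We therefore define $T_c$ in the same way as $T_\Upsilon$, with the additional requirement $n_0\ge V^{-1/8}$.

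Equation (5) turns this requirement into $q_*\ge qV^{-1/8}$. Inserting this in Eq. (9) and using $q\ge(2V/3)^{1/2}$, we find that **on every lattice with $V\ge1700$, whatever its shape,**

$$
T_c\le3J\,\frac{\ln V}{V^{3/8}}\qquad(f=\Omega).\tag{11}
$$

For square lattices this is $T_c(L)\le6JL^{-3/4}\ln L$. At Fibonacci sizes, Eq. (5) alone excludes the criterion, since $n_0\le1/L$. The threshold $\eta=1/4$ is not essential: requiring $n_0\ge cL^{-\eta}$ with any $\eta<1$ gives $T_c(L)=O(L^{\eta-1}\ln L)$.

More generally, suppose $|f-p/q|\ge cq^{-\kappa}$ for all fractions, with $\kappa<8$. Then $q\ge(2cV)^{1/\kappa}$, and the same steps give $T_c=O(V^{1/8-1/\kappa}\ln V)$. Any $\kappa>2$ is admissible for almost every $f$ [16] and for every algebraic irrational [17], including the silver mean.

To see how sharp the $1/q$ law is, we replace the cosine weight of a bond with phase difference $\gamma$ by the Villain weight $\sum_ne^{-J(\gamma-2\pi n)^2/2T}$ [18]. The periods in Eq. (6) are unchanged.

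Let $\gamma_b$ be the argument of bond $b$ in the chosen direction, including $-2\pi n_b$ but excluding the twist. The phases telescope along each row, so the mean of the $\gamma_b$ is $\bar\gamma=\gamma_0+2\pi m/V$, with $\gamma_0$ constant and $m$ an integer. This is the dipole variable of the Coulomb gas [5,19]. Using

$$
\sum_b(\gamma_b-\theta)^2=\sum_b(\gamma_b-\bar\gamma)^2+V(\bar\gamma-\theta)^2,
$$

we obtain

$$
Z=\sum_mw_m\exp\!\big[-JV(\theta-\gamma_0-2\pi m/V)^2/2T\big],
$$

with weights $w_m\ge0$ independent of $\theta$. Shifting all $n_b$ by one shows that $w_{m+V}=w_m$. We may average over the shifts $\theta\to\theta+2\pi j/\ell$ without changing $Z$. Poisson summation then gives

$$
Z\propto\sum_{m=0}^{V-1}w_m\,\Theta\!\left(\theta-\gamma_0-\frac{2\pi m}{V}\right),\qquad
\Theta(\theta)=\sum_ke^{-\pi\tau k^2+ik\ell\theta},\qquad\tau=\frac{T\ell^2}{2\pi JV}.\tag{12}
$$

Jacobi's addition formula [20],

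$$
\vartheta_3(u+v)\vartheta_3(u-v)\vartheta_3(0)^2=\vartheta_3(u)^2\vartheta_3(v)^2+\vartheta_1(u)^2\vartheta_1(v)^2,
$$

has a nonnegative last term. Expanding to second order in $v$ shows that $(\ln\Theta)''$ is smallest at $\theta=0$. For the positive sum in Eq. (12), $(\ln Z)''$ is an average of values of $(\ln\Theta)''$ plus a variance. Hence $\Upsilon\le J\Phi(\tau)$, where

$$
\Phi(\tau)=2\pi\tau\,\overline{k^2},\qquad
\overline{k^2}=\frac{\sum_kk^2e^{-\pi\tau k^2}}{\sum_ke^{-\pi\tau k^2}} .
$$

Poisson summation also gives $\Phi(\tau)+\Phi(1/\tau)=1$, so $\Phi(1)=1/2$. For $\tau\ge1$ we have $\overline{k^2}\le1/4\pi$, and the inequality $k^4\ge k^2$ implies

$$
\Phi'\le2\pi\overline{k^2}\,\big[1-\pi\tau(1-\overline{k^2})\big]<0 .
$$

By the reflection formula, $\Phi$ decreases for all $\tau$. Using Eq. (6) again, we arrive at

$$
\min_\mu\Upsilon_\mu\le J\,\Phi\!\left(\frac{q_*T}{2\pi J}\right).\tag{13}
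$$

If $N$ is coprime to $V$, then $\ell_1=\ell_2=q_*=q=V$. All the shifted functions in Eq. (12) then coincide, and the unknown weights drop out. At the optimal twist,

$$
\Upsilon_1=\Upsilon_2=J\,\Phi(VT/2\pi J)
$$

exactly, at every temperature and whatever the vortex density. The same function describes winding sectors in an unfrustrated superfluid [21]; here it contains the bare coupling, and its argument grows with the size. On coprime lattices both moduli can thus reach $J/2$ only for $T\le2\pi J/q$, and the constant $2\pi$ is attained.

These results concern the full equilibrium average, which includes all translates of a vortex pattern. That average can lose its stiffness while an individual pattern retains it. The lattice shape matters even at $f=1/2$, where $L\times(L+1)$ arrays lose stiffness earlier than commensurate ones [22]. We therefore complement the bounds with a property of the infinite array.

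Let $F(f,T)$ be the free energy per site in the thermodynamic limit at the exact frustration $f$, with phases integrated with the measure $d\phi/2\pi$. The cost per vortex of changing the density by $\delta>0$ is

$$
g_\pm(\delta)=[F(f\pm\delta,T)-F(f,T)]/\delta .
$$

In Kosterlitz-Thouless theory it grows as $(\pi\Upsilon/2-T)\ln(1/\delta)$ below the transition [23]. We say that vortices are *confined* at $(f,T)$ if both $g_\pm(\delta)\to+\infty$ as $\delta\to0$.

At fixed $T$, a confining $f$ is a strict local minimum of $F$, so there are at most countably many. We now show, by an argument of Sard's type, that **for almost every $f$ there is no confinement at any $T>0$.**

It suffices to consider $T\in[T_0,T_1]$ with $T_0>0$. The energy and free energy per site lie in $[-2J,2J]$. Hence $F$ is Lipschitz in $T$ with constant $S=4J/T_0$, for every $f$. Let $D(M,\delta)$ be the set of points at which $g_\pm(\delta')\ge M$ for all $\delta'\le\delta$. Two points of this set with $|f-f'|\le\delta$ satisfy

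$$
2M|f-f'|\le[F(f',T)-F(f,T)]+[F(f,T')-F(f',T')]\le2S|T-T'|.\tag{14}
$$

The confining points are covered by countably many sets $E$ of the following kind: $E$ consists of the confining points in $D(1,1/n)$ whose frustration lies in a given interval of length $1/n$. By Eq. (14), $|f-f'|\le S|T-T'|$ throughout $E$.

For any $M$, the set $E$ is the increasing union of $E_m=E\cap D(M,1/m)$. Divide $[T_0,T_1]$ into equal intervals of length $h\le1/(mS)$. Two points of $E_m$ with temperatures in the same interval have $|f-f'|\le1/m$, and hence $|f-f'|\le Sh/M$ by Eq. (14). The frustrations occurring in $E_m$ thus have outer measure at most $S(T_1-T_0)/M$.

Outer measure is continuous under increasing unions, so the same bound holds for $E$. Letting $M\to\infty$ proves the claim.

Finally, we examine the specific heat, from which the value $a=0.28$ was extracted. Let $F_L$ be the free energy per site of an $L\times L$ array at the exact frustration $f$. The boundaries may be free or periodic, with any flux mismatch, so both choices of Ref. [9] are included.

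Removing one bond changes $-T\ln Z$ by at most $J$. Cutting a large array into $L\times L$ blocks removes $2L$ bonds per block, and periodic boundaries add $2L$ bonds. This gives the standard surface estimate

$$
|F_L-F|\le4J/L,\tag{15}
$$

uniformly in $f$ and $T$. Now smooth the specific heat $C_L=-T\,\partial_T^2F_L$ over a relative window $\epsilon<1$:

$$
\bar C_L(T)=\int_{-1}^1du\,\frac{1-|u|}{1+\epsilon u}\,C_L(T+\epsilon Tu)
=-\frac{F_L(T+\epsilon T)+F_L(T-\epsilon T)-2F_L(T)}{\epsilon^2T}.
$$

Equation (15) implies, for all $L'\ge L$,

$$
|\bar C_L(T)-\bar C_{L'}(T)|\le\frac{32J}{\epsilon^2TL}.\tag{16}
$$

At fixed relative resolution, size effects in the specific heat are therefore restricted to $T\lesssim J/L$.

Compare this with the scaling form that underlies the fits of Ref. [9],

$$
C_L(T)=B_L(T)+L^{\alpha/\nu}X\big(L^{1/\nu}[T-T_c(L)]\big),\qquad T_c(L)=cL^{-a},\tag{17}
$$

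where $T_c(L)$ now denotes the center of the anomaly. We take $B_L$ uniformly bounded and $X$ bounded, with $X(z)\simeq A_\pm|z|^{-\alpha}$ as $z\to\pm\infty$. Here $0<\alpha<1$, and $A_\pm\ge0$ are not both zero.

Suppose $0<a<\min(1,1/\nu)$. Take consecutive Fibonacci sizes $L<L'$, set $T=T_c(L)$, and fix $\epsilon<(1-\Omega^a)/2$. As $L\to\infty$, dominated convergence shows that $T^\alpha\bar C_L$ tends to a limit no smaller than a constant times $\epsilon^{-\alpha}$. The anomaly for size $L'$ is centered near $\Omega^aT$, outside the window, so the limit of $T^\alpha\bar C_{L'}$ is bounded uniformly in $\epsilon$.

For small $\epsilon$ the left-hand side of Eq. (16) therefore diverges, while the right-hand side tends to zero. This is a contradiction. The values $a\approx0.28$, $\nu\approx0.9$ and $\alpha/\nu\approx0.17$ lie in the excluded range, so they can describe only a crossover.

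In summary, we have proved that the equilibrium phase-coherence temperature of periodic arrays with irrational frustration decreases to zero with the size. With stiffness as the criterion, this holds for every irrational on all lattices with coprime sides and on almost all square ones. With correlations included, it holds on every lattice for the golden mean and a wide Diophantine class, at a power-law rate. The specific heat, in contrast, cannot drift as slowly as previously proposed.

Two questions remain open here. Our bounds do not exclude a finite-temperature ordering of the vortex pattern [5,6]. Nor do they exclude an infinite family of pinned or glassy pure states, each of them stiff. In particular, we have not shown that the golden mean lies outside the null set on which vortices may be confined.
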